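\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\PP}{\mathcal{P}}

\title[Directed planar networks and the positive Grassmannian]{Directed planar networks, hitting matrices, and the positive Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

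\begin{document}

\begin{abstract}
The response matrices of electrical networks in a disk were characterized in the 1990s by Colin de Verdi\`ere--Gitler--Vertigan and Curtis--Ingerman--Morrow: they are the symmetric matrices with zero row sums and nonnegative \emph{circular minors}. Fomin showed that the same minors are nonnegative for \emph{directed} planar networks, that is, for planar Markov chains which need not be reversible. In this paper we prove the converse. Every $n\times n$ matrix with zero row sums and nonnegative circular minors is the response matrix of a directed planar network with at most $n^2$ vertices, and this bound is optimal up to a constant factor. It follows that Fomin's inequalities characterize the hitting matrices of planar Markov chains, however the starting states and the absorbing states are interleaved along the boundary. Moreover, we identify each space of hitting matrices with a linear section of the totally nonnegative Grassmannian, and we show that response matrices of directed planar networks can be recognized in polynomial time.
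\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

In the 1990s, Colin de Verdi\`ere--Gitler--Vertigan \cite{CdV,CGV} and Curtis--Ingerman--Morrow \cite{CIM} determined which matrices can be measured at the boundary of an electrical network drawn in a disk. The \emph{response matrix} of such a network converts boundary voltages into boundary currents. It is symmetric, its rows sum to zero, and, with a suitable sign convention, its \emph{circular minors} are nonnegative. These are the minors whose rows and columns come from two disjoint arcs of the circle. Their theorem says that there are no further constraints. It is the basis of the later study of the space of planar electrical networks, including its positivity tests \cite{KW} and its embedding in the totally nonnegative Grassmannian \cite{Lam,BGKT}.

An electrical network is the same thing as a reversible Markov chain, and the response matrix records where the chain first hits the boundary. This description makes sense for any Markov chain, or equivalently for any \emph{directed} network. Following an observation of Ingerman, Fomin \cite{Fomin} proved that planarity alone forces the circular minors to be nonnegative, by expressing them in terms of loop-erased walks. This leaves the converse problem. Is every matrix satisfying Fomin's inequalities produced by a planar Markov chain? If so, how many states are needed?

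The answer is known for symmetric matrices, by the theorem above. It is also known when the walks start on one arc of the circle and end on the complementary arc. In that case every minor is circular, and every totally nonnegative matrix comes from an acyclic planar network \cite{Brenti,FZ}. Two neighboring problems have been solved as well. Postnikov \cite{Postnikov} characterized the boundary measurements of planar directed networks when each walk carries a sign given by its winding. In his theory a directed cycle of weight $w$ contributes $1/(1+w)$ rather than $1/(1-w)$, so the measurements are not hitting probabilities. More recently, Chen and Tan \cite{ChenTan} characterized the boundary \emph{distances} of planar directed graphs by the Monge inequalities, which are tropical versions of the $2\times2$ circular minors; see also \cite{LTY}. To our knowledge, the converse of Fomin's theorem itself has remained open.

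We prove this converse with no genericity or connectivity assumption. By Theorem~\ref{thm:response}, an $n\times n$ matrix with zero row sums is the response matrix of a directed planar network if and only if its circular minors are nonnegative, and $n^2$ vertices always suffice. Theorem~\ref{thm:hitting} is the corresponding statement for hitting matrices, with an arbitrary arrangement of sources and sinks on the circle. Both theorems also replace the circular minors by a single point of a totally nonnegative Grassmannian. This gives a polynomial-time test (Corollary~\ref{cor:test}), although the number of circular minors is exponential.

The link with the Grassmannian is the following. Suppose that there are $N$ boundary states, of which $k+1$ are absorbing. The hitting distributions of the boundary states are $N$ points in a $k$-dimensional simplex, and we regard them as the vertices of a closed polygon. We list the edge vectors of this polygon, switching sign each time we pass an absorbing state. We show in Section~\ref{sec:minors} that if the circular minors are positive, then these vectors define a point of the positive Grassmannian $Gr^{>0}_{k,N}$. In Section~\ref{sec:polygons} we show that such a polygon, after an arbitrarily small perturbation, can be taken apart into collinear triples of points. The middle point of each triple is an average of the other two, and so defines a step of a random walk. A count of sign changes shows that each nonabsorbing vertex is the middle point of exactly one triple, so the steps fit together into a planar Markov chain.

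Two more steps are needed when some minors vanish. In Section~\ref{sec:approx} we prove that a matrix with nonnegative circular minors is a limit of matrices with positive circular minors. In Section~\ref{sec:limits} we prove that a limit of response matrices of networks of bounded size is again a response matrix, even if the weights degenerate. We assemble the proofs in Section~\ref{sec:proofs}. The classical facts about total positivity that we use are stated in Section~\ref{sec:app}.

\section{Response matrices, hitting matrices, and the positive Grassmannian}\label{sec:defs}

In this section we define the two kinds of boundary measurements that we study, attach a point of a Grassmannian to each, and state the main theorems. We write $[n]=\{1,\dots,n\}$ and $[i,j]=\{i,i+1,\dots,j\}$, and we denote standard basis vectors by $e_i$.

\subsection{Directed networks and their response matrices}

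\begin{definition}\label{def:network}
Let $n\geq2$. A \emph{directed circular planar network}, or simply a \emph{network}, is a finite directed graph embedded in a closed disk, with a positive weight on each arc. It has $n$ \emph{boundary vertices}, labeled $1,\dots,n$ clockwise on the boundary circle, and its other vertices are called \emph{interior}. We require that there is a directed path from each interior vertex to some boundary vertex. For $u\neq v$, we let $c(u,v)$ be the total weight of the arcs from $u$ to $v$.
\end{definition}

Only the numbers $c(u,v)$ will matter, so we delete loops and merge parallel arcs whenever they arise, and we set $c(u,u)=0$.

\begin{definition}\label{def:response}
Consider the random walk which moves from an interior vertex $u$ to $v$ with probability proportional to $c(u,v)$, and which stops when it is at a boundary vertex. Let $h_j(v)$ be the probability that the walk started at $v$ stops at $j$. The \emph{response matrix} of the network is the $n\times n$ matrix $\Lambda$ with zero row sums and
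\begin{equation}\label{eq:response}
\Lambda_{ij}=\sum_v c(i,v)\,h_j(v)\qquad(i\neq j).
\end{equation}
\end{definition}

Equivalently, let $L$ be the matrix with zero row sums and off-diagonal entries $c(u,v)$. Then $\Lambda$ is the Schur complement of the interior block of $L$; this block is invertible by the path condition in Definition~\ref{def:network}. When $c$ is symmetric, $\Lambda$ is the negative of the response matrix of \cite{CIM}. Note that $\Lambda$ does not change if we rescale all arcs leaving an interior vertex by a common factor, and that Definition~\ref{def:response} also makes sense for nonplanar graphs.

\begin{definition}\label{def:circular}
A \emph{circular pair} is a pair of sequences $(A;B)=(a_1,\dots,a_r;b_1,\dots,b_r)$, with $r\geq 1$, such that $a_1,\dots,a_r,b_r,\dots,b_1$ are distinct and appear in this order clockwise. The corresponding \emph{circular minor} of $\Lambda$ is $\det\Lambda_{A,B}=\det(\Lambda_{a_ib_j})_{i,j=1}^r$. We call $\Lambda$ \emph{circularly nonnegative} (respectively, \emph{circularly positive}) if all of its circular minors are nonnegative (respectively, positive).
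\end{definition}

Every minor of $\Lambda_{A,B}$ is again a circular minor. Reversing both $A$ and $B$ does not change the determinant, so the collection of circular minors is unchanged if we reflect the circle or transpose the matrix.

\begin{theorem}[{\cite[Section 7]{Fomin}}]\label{thm:fomin}
The response matrix of a network is circularly nonnegative. A circular minor $\det\Lambda_{A,B}$ is positive if there are vertex-disjoint directed paths from $a_i$ to $b_i$, for $1\leq i\leq r$, all of whose intermediate vertices are interior.
\end{theorem}

Fomin's theorem applies to any matrix whose entries are convergent sums of weights of walks through the interior. The entries \eqref{eq:response} are of this form once the weights leaving each interior vertex are normalized to have sum $1$.

\begin{example}\label{ex:cycle}
Take a directed cycle $u_1\to u_2\to u_3\to u_4\to u_1$ of interior vertices together with arcs $u_i\to i$, all of weight $1$, and add arcs $i\to u_i$ of weight $15$. Then
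\[
\Lambda=\begin{pmatrix}-7&4&2&1\\1&-7&4&2\\2&1&-7&4\\4&2&1&-7\end{pmatrix}.
\]
All $2\times2$ circular minors vanish, as they do for a star with one interior vertex. However, no directed star has this response matrix, because a star satisfies $\Lambda_{12}\Lambda_{23}\Lambda_{34}\Lambda_{41}=\Lambda_{21}\Lambda_{32}\Lambda_{43}\Lambda_{14}$.
\end{example}

\begin{question}\label{q:response}
Is every circularly nonnegative matrix with zero row sums the response matrix of a network?
\end{question}

\subsection{Planar Markov chains and their hitting matrices}

Let $1\leq k<N$ and fix a set $S\subseteq[N]$ of size $k+1$. We call the elements of $S$ \emph{sinks}, and the other elements of $[N]$ \emph{sources}. We consider matrices $M$ with rows indexed by the sources and columns indexed by the sinks. The circular minors of $M$ are those coming from circular pairs $(A;B)$ in which $A$ consists of sources and $B$ of sinks.

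\begin{definition}\label{def:hitting}
A \emph{planar chain} is a finite Markov chain whose transition graph is embedded in a disk, with states $1,\dots,N$ placed clockwise on the boundary, such that the sinks are absorbing and some sink can be reached from every state. Its \emph{hitting matrix} $M$ records the probability $M_{ab}$ that the chain started at the source $a$ is absorbed at the sink $b$.
\end{definition}

Let $\Lambda^M$ be the $N\times N$ matrix with zero row sums which has the entry $M_{ab}$ in position $(a,b)$ for each source $a$ and sink $b$, and has no other nonzero entries off the diagonal. Clearly $\Lambda^M$ is circularly nonnegative if and only if $M$ is.

\begin{lemma}\label{lem:dictionary}
A stochastic matrix $M$ is the hitting matrix of a planar chain if and only if $\Lambda^M$ is the response matrix of a network. In particular, hitting matrices of planar chains are circularly nonnegative.
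\end{lemma}

\begin{proof}
Given a planar chain, use its transition probabilities as weights. Make each source interior, and attach a new boundary vertex to it by an incoming arc of weight $1$. The response matrix is $\Lambda^M$.

Conversely, given a network with response matrix $\Lambda^M$, make the sinks absorbing and normalize the weights leaving every other vertex. An excursion from a source $a$ ends either at $a$ or at a sink, and it ends at the sink $b$ with probability proportional to $M_{ab}$. So we obtain a planar chain with hitting matrix $M$.
\end{proof}

\begin{question}\label{q:hitting}
Is every circularly nonnegative stochastic matrix the hitting matrix of a planar chain?
\end{question}

\subsection{Polygons and the positive Grassmannian}

We identify a $k\times N$ matrix of rank $k$, or the list of its columns, with its row span in the Grassmannian $Gr_{k,N}$. It lies in the \emph{positive Grassmannian} $Gr^{>0}_{k,N}$ if its maximal minors are nonzero and have the same sign. It lies in the \emph{totally nonnegative Grassmannian} $Gr^{\geq0}_{k,N}$ if no two of its maximal minors have opposite signs.

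\begin{definition}\label{def:polygon}
A \emph{polygon} is a sequence $\p=(p_1,\dots,p_N)$ of points in a $k$-dimensional real affine space, together with a set $S\subseteq[N]$ of $k+1$ sinks. Put $p_0=p_N$, and let
\[
\eps_j=(-1)^{|S\cap[1,j-1]|},\qquad V(\p)=\bigl(\eps_1(p_1-p_0),\ \eps_2(p_2-p_1),\ \dots,\ \eps_N(p_N-p_{N-1})\bigr).
\]
We call $\p$ \emph{positive} if $V(\p)\in Gr^{>0}_{k,N}$, and \emph{nonnegative} if $V(\p)\in Gr^{\geq0}_{k,N}$.
\end{definition}

We also refer to the points $p_j$ themselves as sources and sinks. Since the polygon is closed, the rows of $V(\p)$ are orthogonal to $\eps=(\eps_1,\dots,\eps_N)$.

A matrix $M$ with row sums $1$ defines a polygon $\p(M)$ in the hyperplane $\{x\in\R^S:\sum x_b=1\}$. Here $p_b=e_b$ for a sink $b$, and $p_a$ is row $a$ of $M$ for a source $a$. We write $V(M)=V(\p(M))$. Conversely, a polygon whose sinks are affinely independent is affinely equivalent to $\p(M)$ for a unique $M$, which we call its \emph{barycentric matrix}.

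\begin{definition}\label{def:omega}
Let $\Lambda$ be an $n\times n$ matrix whose rows $\Lambda_1,\dots,\Lambda_n$ each sum to zero. With $e_0=e_n$, set
\[
\omega_{2i-1}=(-1)^i(e_{i-1}-e_i),\qquad \omega_{2i}=(-1)^i\Lambda_i\qquad(1\leq i\leq n).
\]
These vectors span $\{x\in\R^n:\sum x_i=0\}\cong\R^{n-1}$, so they define a point $\Omega(\Lambda)=(\omega_1,\dots,\omega_{2n})$ of $Gr_{n-1,2n}$.
\end{definition}

We can now answer Questions~\ref{q:response} and~\ref{q:hitting}.

\begin{theorem}[Response matrices of directed networks]\label{thm:response}
Let $\Lambda$ be a real $n\times n$ matrix with zero row sums. The following are equivalent:
\begin{enumerate}
\item $\Lambda$ is the response matrix of a directed circular planar network;
\item $\Lambda$ is circularly nonnegative;
\item $\Omega(\Lambda)\in Gr^{\geq0}_{n-1,2n}$.
\end{enumerate}
When these conditions hold, the network can be chosen to have at most $n^2$ vertices.
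\end{theorem}

\begin{theorem}[Hitting matrices of planar chains]\label{thm:hitting}
Fix any set $S\subseteq[N]$ of $k+1$ sinks, and let $M$ be a stochastic matrix indexed by the sources and sinks. The following are equivalent:
\begin{enumerate}
\item $M$ is the hitting matrix of a planar chain;
\item $M$ is circularly nonnegative;
\item $V(M)\in Gr^{\geq0}_{k,N}$.
\end{enumerate}
Moreover, $M\mapsto V(M)$ is a homeomorphism from the set of these matrices onto $\{V\in Gr^{\geq0}_{k,N}:V\perp\eps\}$.
\end{theorem}

\begin{remark}
For symmetric $\Lambda$, the map $\Omega$ is a form of Lam's embedding of electrical networks \cite{Lam}; compare the explicit matrices in \cite{BGKT}. That embedding rests on the bijection between trees and matchings of \cite{KPW}, which also applies to directed graphs. As for $V(M)$, the coordinates of $\p(M)$ span a $(k+1)$-plane in $\R^N$ containing $(1,\dots,1)$, and we pass to a $k$-plane by taking consecutive differences. Up to the signs $\eps_j$, this is the linear map underlying T-duality of positroid cells, see \cite[Section 8]{ABCGPT} and \cite[Section 5.2]{LPW}. Here it is applied to a plane which need not be totally nonnegative.
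\end{remark}

\section{Positive polygons and planar martingales}\label{sec:polygons}

In this section we build planar chains from positive polygons. The main result is Proposition~\ref{prop:filling}.

\subsection{Fillings of a polygon}

\begin{definition}\label{def:filling}
A \emph{filling} of a polygon $\p$ is a finite directed graph embedded in a disk, with vertices $1,\dots,N$ clockwise on the boundary, together with a point $x(u)$ of the affine space for each vertex $u$, such that:
\begin{itemize}
\item $x(j)=p_j$ for $j\in[N]$;
\item no arc leaves a vertex of $S$;
\item every other vertex $u$ has exactly two outgoing arcs, ending at vertices $u'$ and $u''$ with $x(u')\neq x(u'')$, and $x(u)$ lies strictly between $x(u')$ and $x(u'')$.
\end{itemize}
\end{definition}

If $x(u)=(1-t)x(u')+t\,x(u'')$, we give the two arcs probabilities $1-t$ and $t$. We make the sinks absorbing. Then $x$ is a martingale for the resulting Markov chain. Walks of this kind in the plane are the walks on T-graphs of Kenyon and Sheffield \cite{KS}; see also \cite{BLR}.

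\begin{lemma}\label{lem:martingale}
A filling of $\p$ is a planar chain, and its hitting matrix $M$ satisfies $p_a=\sum_{b\in S}M_{ab}\,p_b$ for every source $a$.
\end{lemma}

\begin{proof}
Consider the vertices which can be reached from a given vertex, and choose one whose image under $x$ is an extreme point of the convex hull of their images. By Definition~\ref{def:filling} it must belong to $S$. So we have a planar chain, and it is absorbed with probability $1$. The formula follows because $x$ is a bounded martingale.
\end{proof}

\begin{proposition}\label{prop:filling}
Every positive polygon is a limit of positive polygons which have the same set $S$ and admit a filling with $k(N-k)+1$ vertices.
\end{proposition}

The proof is by induction on $N$. The positions of the sinks change during the induction, and we control them with the following form of the variation diminishing property \cite{GK}.

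\begin{lemma}\label{lem:signs}
Let $(v_1,\dots,v_N)\in Gr^{>0}_{k,N}$, and suppose that $\sum_j\mu_jv_j=0$ with all $\mu_j\neq0$. Extend $\mu$ by $\mu_{j+N}=(-1)^{k-1}\mu_j$, and put
\[
S(\mu)=\{j\in[N]:\mu_j\mu_{j+1}<0\}.
\]
Then $|S(\mu)|\geq k+1$. If equality holds, then a polygon with $p_j-p_{j-1}=\mu_jv_j$ and set of sinks $S(\mu)$ is positive. Every positive polygon arises in this way.
\end{lemma}

\begin{proof}
Suppose that $\mu_1,\dots,\mu_N$ has at most $k-1$ sign changes. Divide $[N]$ into $k$ nonempty intervals on each of which $\mu$ has constant sign, and sum $\mu_jv_j$ over each interval. By multilinearity, the determinant of these $k$ vectors is a sum of nonzero terms of the same sign. This is impossible, since the vectors add up to zero. Hence $|S(\mu)|\geq k$. On the other hand, the number of sign changes in $\mu_1,\dots,\mu_{N+1}$ has the parity of $k-1$, so $|S(\mu)|\geq k+1$.

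If $S=S(\mu)$, then the signs of the $\mu_j$ agree with the $\eps_j$ up to one overall sign, which gives the second statement. For the third, take $\mu=\eps$ and let the $v_j$ be the columns of $V(\p)$.
\end{proof}

\subsection{Peeling off a layer of triples}

Let $N\geq k+2$, and let $\p$ be a positive polygon in \emph{general position}, meaning that any $k+1$ of its points are affinely independent. Write $p_j-p_{j-1}=\mu_jv_j$ as in Lemma~\ref{lem:signs}. By Cramer's rule, the linear relation among $v_1,\dots,v_{k+1}$ has nonzero coefficients of alternating sign. After rescaling the $v_j$ and $\mu_j$ by positive factors, we may therefore assume that
\begin{equation}\label{eq:relation}
v_1-v_2+\dots+(-1)^kv_{k+1}=0.
\end{equation}
Put $w_0=0$ and $w_j=v_j-w_{j-1}$ for $1\leq j\leq k+1$. Then $w_{k+1}=0$ by \eqref{eq:relation}. The next lemma is one round of Neville elimination, in the form that we need.

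\begin{lemma}\label{lem:neville}
The list $W=(w_1,\dots,w_k,v_{k+2},\dots,v_N)$ lies in $Gr^{>0}_{k,N-1}$.
\end{lemma}

\begin{proof}
Since $v_j=w_{j-1}+w_j$ and $w_0=w_{k+1}=0$, we have
\[
w_1\wedge\dots\wedge w_i=v_1\wedge\dots\wedge v_i,\qquad w_l\wedge\dots\wedge w_k=v_{l+1}\wedge\dots\wedge v_{k+1}
\]
for $i,l\in[k]$. Consider a set of columns $[1,i]\cup[l,l+k-i-1]$ with $0\leq i<k$ and $l>i$. Its second interval ends at position $k$ or later. So the corresponding minor of $W$ equals the minor of $(v_1,\dots,v_N)$ in columns $[1,i]\cup[l+1,l+k-i]$. The lemma follows from Proposition~\ref{prop:facts}(a).
\end{proof}

Set $\mu'_j=\mu_j+\mu_{j+1}$ for $1\leq j\leq k$, and define points $q_0=p_0$ and $q_j=q_{j-1}+\mu'_jw_j$. Summing the identities $p_i-p_{i-1}=\mu_i(w_{i-1}+w_i)$ gives $q_k=p_{k+1}$ and
\begin{equation}\label{eq:triple}
p_j-q_{j-1}=\mu_jw_j,\qquad q_j-p_j=\mu_{j+1}w_j,\qquad q_j-q_{j-1}=\mu'_jw_j\qquad(1\leq j\leq k).
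\end{equation}
We claim that each $\mu'_j$ is nonzero. Indeed, \eqref{eq:relation} is a nontrivial affine relation among $p_0,\dots,p_{k+1}$ in which $p_j$ has coefficient $\pm(1/\mu_j+1/\mu_{j+1})$, and no coefficient vanishes because $\p$ is in general position. Thus
\[
T_j=(q_{j-1},p_j,q_j)
\]
is a triple of distinct collinear points.

Now consider the sequence
\[
\q=(q_1,\dots,q_k,p_{k+2},\dots,p_N).
\]
Its consecutive differences are the columns of $W$, multiplied by the entries of
\[
\mu'=(\mu'_1,\dots,\mu'_k,\mu_{k+2},\dots,\mu_N).
\]
With the convention of Lemma~\ref{lem:signs}, we have $\mu'_0=\mu_0$ and $\mu'_{k+1}=\mu_{k+2}$. We declare $S(\mu')$ to be the set of sinks of $\q$. For $0\leq j\leq k$, define
\[
\alpha_j=\begin{cases}1&\text{if }\mu'_j\mu_{j+1}<0,\\0&\text{otherwise,}\end{cases}
\qquad
\beta_j=\begin{cases}1&\text{if }\mu_{j+1}\mu'_{j+1}<0,\\0&\text{otherwise.}\end{cases}
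\]

\begin{lemma}\label{lem:peel}
The sequence $\q$ has exactly $k+1$ sinks, and is a positive polygon. Moreover:
\begin{enumerate}
\item[(a)] for $1\leq j\leq k$, the middle point of $T_j$ is $p_j$ if and only if $p_j$ is a source of $\p$; it is $q_j$ if and only if $\alpha_j=1$; and it is $q_{j-1}$ if and only if $\beta_{j-1}=1$;
\item[(b)] $p_0$ is a sink of $\p$ if and only if $\alpha_0=1$, and $p_{k+1}$ is a sink of $\p$ if and only if $\beta_k=1$;
\item[(c)] for $0\leq j\leq k$, we have $\alpha_j+\beta_j=1$ if $q_j$ is a sink of $\q$, and $\alpha_j+\beta_j=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is read off from \eqref{eq:triple}, and (b) is the definition of $S(\mu)$. By (a), the sum $\beta_{j-1}+\alpha_j$ equals $1$ if $p_j$ is a sink and $0$ otherwise. Together with (b), this shows that the number of sinks of $\p$ among $p_0,\dots,p_{k+1}$ is
\[
\sum_{j=0}^k(\alpha_j+\beta_j).
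\]
On the other hand, $q_j$ is a sink of $\q$ when $\mu'_j\mu'_{j+1}<0$, that is, when $\alpha_j+\beta_j=1$. Each of the remaining points $p_{k+2},\dots,p_{N-1}$ is a sink of $\q$ exactly when it is a sink of $\p$. Hence
\[
|S(\mu')|=k+1-2\,\bigl|\{j:\alpha_j+\beta_j=2\}\bigr|.
\]
By Lemmas~\ref{lem:signs} and~\ref{lem:neville}, the left side is at least $k+1$. So $\alpha_j+\beta_j$ is never $2$. This proves (c), and shows that $\q$ has $k+1$ sinks and is positive.
\end{proof}

\begin{example}
Let $k=2$, $N=6$ and $S=\{2,4,6\}$, with $p_6=e_1$, $p_2=e_2$, $p_4=e_3$ and
\[
p_1=\tfrac15(2,2,1),\qquad p_3=\tfrac15(1,2,2),\qquad p_5=\tfrac15(2,1,2).
\]
Then $(\mu_1,\mu_2,\mu_3)$ is proportional to $(\frac13,\frac17,-\frac15)$, and $q_1=\frac17(1,4,2)$. The two triples give the steps
\[
p_1=\tfrac3{10}\,p_6+\tfrac7{10}\,q_1,\qquad q_1=\tfrac27\,p_2+\tfrac57\,p_3.
\]
It remains to fill the pentagon $(q_1,p_3,p_4,p_5,p_6)$, whose sinks are $q_1$, $p_4$ and $p_6$.
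\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:filling}]
We fix $k$ and use induction on $N$, for all sets $S$ at once. If $N=k+1$, then every point is a sink, and the graph with no arcs is a filling.

Let $N\geq k+2$. Positivity is an open condition, so we may assume that $\p$ is in general position. Construct $\q$ as above, and write
\begin{equation}\label{eq:tau}
p_j=(1-\tau_j)q_{j-1}+\tau_jq_j,\qquad\text{where }\tau_j=\mu_j/\mu'_j\quad(1\leq j\leq k).
\end{equation}
By induction, there is a positive polygon $\tilde\q$ arbitrarily close to $\q$ which has a filling with $k(N-1-k)+1$ vertices. Define $\tilde p_1,\dots,\tilde p_k$ from $\tilde\q$ by \eqref{eq:tau}, using the same numbers $\tau_j$, and let $\tilde p_{k+1},\dots,\tilde p_N$ be the last $N-k$ points of $\tilde\q$. Then $\tilde\p$ is close to $\p$, and hence positive. Each perturbed triple still consists of three distinct collinear points, in the same order as before.

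We extend the filling of $\tilde\q$ to one of $\tilde\p$, naming each vertex by its unperturbed point. Enlarge the disk along the boundary arc from $q_0$ to $q_k$, so that $q_1,\dots,q_{k-1}$ become interior. Place new vertices $p_1,\dots,p_k$ on the new boundary arc. The added region contains $k$ triangles with disjoint interiors and vertex sets $T_1,\dots,T_k$. In each triangle, draw arcs from the middle point of the triple to the other two points. The resulting graph is planar and has $k(N-k)+1$ vertices.

It remains to check the outgoing arcs, using Lemma~\ref{lem:peel}. For $1\leq j\leq k$, the vertex $p_j$ has a pair of outgoing arcs exactly when it is a source. The vertex $q_j$ has a pair in the old filling exactly when $\alpha_j=\beta_j=0$. It receives a pair from $T_j$ when $j\geq1$ and $\alpha_j=1$, and a pair from $T_{j+1}$ when $j\leq k-1$ and $\beta_j=1$. Since $\alpha_j+\beta_j\leq1$, it has exactly one pair in total, with two exceptions: $q_0$ has none if $\alpha_0=1$, and $q_k$ has none if $\beta_k=1$. These are precisely the cases in which $q_0=p_0$ or $q_k=p_{k+1}$ is a sink of $\p$. The other vertices are unaffected, so we have a filling of $\tilde\p$.
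\end{proof}

\begin{corollary}\label{cor:polygon}
The sinks of a nonnegative polygon are affinely independent. Its barycentric matrix is a limit of hitting matrices of planar chains with $k(N-k)+1$ states. In particular, this matrix is stochastic and circularly nonnegative.
\end{corollary}

\begin{proof}
Let $\p$ be nonnegative, and let $g(\delta)$ be the matrix of Proposition~\ref{prop:facts}(c). Then $V(\p)g(\delta)$ lies in $Gr^{>0}_{k,N}$, and its kernel contains $g(\delta)^{-1}\eps$, which has the same signs as $\eps$ for small $\delta$. By Lemma~\ref{lem:signs}, it follows that $\p$ is a limit of positive polygons with the same set $S$. By Proposition~\ref{prop:filling}, we may take these to have fillings with $k(N-k)+1$ vertices.

By Lemma~\ref{lem:martingale}, each of these polygons lies in the convex hull of its sinks, and hence so does $\p$. Since $V(\p)$ has rank $k$, the $k+1$ sinks of $\p$ are affinely independent. Barycentric coordinates are therefore continuous near $\p$, and the corollary follows from Lemmas~\ref{lem:martingale} and~\ref{lem:dictionary}.
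\end{proof}

\section{Circular minors and positive polygons}\label{sec:minors}

In this section we prove a converse to Corollary~\ref{cor:polygon} for circularly positive matrices. We fix $N$ and $S$ throughout.

\begin{proposition}\label{prop:positive}
If $M$ is stochastic and circularly positive, then $V(M)\in Gr^{>0}_{k,N}$.
\end{proposition}

A general maximal minor of $V(M)$ involves minors of $M$ which are not circular. We avoid computing these by a connectedness argument. The following lemma should be compared with the positivity tests of Kenyon and Wilson \cite{KW}.

\begin{lemma}\label{lem:connected}
The set of stochastic, circularly positive matrices is nonempty and connected.
\end{lemma}

\begin{proof}
Dividing each row by its sum preserves circular positivity, so it suffices to treat the set $\PP$ of all circularly positive matrices. Define the \emph{length} of the entry $M_{ab}$ to be the distance from $a$ to $b$ in the cycle $\mathbb{Z}/N\mathbb{Z}$. List the entries as $x_1,\dots,x_m$ in order of weakly decreasing length.

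Consider a circular pair $(A;B)$ of size $r$, and a position $(i,j)$ other than $(1,1)$ and $(r,r)$. One of the two arcs joining $a_i$ to $b_j$ strictly contains an arc joining $a_r$ to $b_r$, and the other strictly contains an arc joining $a_1$ to $b_1$. So the entry in position $(i,j)$ is strictly longer than one of these two corner entries. Hence the entry $x_t$ of $M_{A,B}$ which comes last in our list is in position $(1,1)$ or $(r,r)$. It follows that
\[
\det M_{A,B}=x_tD+E,
\]
where $D$ and $E$ depend only on $x_1,\dots,x_{t-1}$, and $D$ is either $1$ or a circular minor.

Let $\PP_t\subseteq\R^t$ be the set on which all circular minors involving only $x_1,\dots,x_t$ are positive. We have shown that
\[
\PP_t=\{(y,x_t):y\in\PP_{t-1},\ x_t>\varphi_t(y)\},
\]
where $\varphi_t$ is the maximum of a nonempty finite set of continuous functions $-E/D$. Therefore $\PP_t$ is homeomorphic to $\PP_{t-1}\times\R$, and $\PP=\PP_m$ is homeomorphic to $\R^m$.
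\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
Let $\mathcal{X}$ be the connected set of Lemma~\ref{lem:connected}, and let $\mathcal{U}$ consist of those $M\in\mathcal{X}$ with $V(M)\in Gr^{>0}_{k,N}$. Clearly $\mathcal{U}$ is open in $\mathcal{X}$. We show that it is closed and nonempty.

Let $M\in\mathcal{X}$ be a limit of points of $\mathcal{U}$, so that $V(M)\in Gr^{\geq0}_{k,N}$. The columns $j+1,\dots,j+k$ of $V(M)$, with indices taken modulo $N$, are linearly independent if and only if the square matrix with rows $p_j,\dots,p_{j+k}\in\R^S$ is nonsingular. Expand its determinant along the rows indexed by sinks. Up to sign, we obtain the minor of $M$ whose rows are the sources in the cyclic interval $\{j,\dots,j+k\}$, and whose columns are the sinks outside it. This is either the empty minor or a circular minor, so it is nonzero. By Proposition~\ref{prop:facts}(b), we have $M\in\mathcal{U}$.

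To see that $\mathcal{U}$ is nonempty, take any $(v_1,\dots,v_N)\in Gr^{>0}_{k,N}$. The signs $\eps_b$ alternate as $b$ runs through $S$, so by Cramer's rule there is a relation $\sum_{b\in S}\mu_bv_b=0$ with $\mu_b\eps_b>0$. The vectors $v_b$ span $\R^k$, so we can perturb this to a relation $\sum_{j=1}^N\mu_jv_j=0$ with $\mu_j\eps_j>0$ for all $j$. This gives a positive polygon with set of sinks $S$. By Corollary~\ref{cor:polygon}, it has a barycentric matrix $M_0$.

For every $M$ near $M_0$ with row sums $1$, the polygon $\p(M)$ is positive, so $M$ is circularly nonnegative by Corollary~\ref{cor:polygon}. Since $\mathcal{X}$ is nonempty, the product of all circular minors is a nonzero polynomial on the affine space of matrices with row sums $1$. It is therefore nonzero at some $M$ near $M_0$, and this $M$ lies in $\mathcal{U}$.
\end{proof}

\section{Boundary arcs, spikes, and vanishing minors}\label{sec:approx}

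In this section we show that circularly nonnegative matrices can be approximated by circularly positive ones. Throughout, $\Lambda$ denotes an $n\times n$ matrix with zero row sums.

\begin{proposition}\label{prop:approx}
Every circularly nonnegative matrix with zero row sums is a limit of circularly positive matrices with zero row sums.
\end{proposition}

We use directed versions of the two operations of \cite{CIM}. Since we do not yet know that $\Lambda$ comes from a network, we have to check algebraically that they preserve circular nonnegativity.

\begin{definition}\label{def:operations}
Let $\Lambda$ be circularly nonnegative, so that $\Lambda_{ii}\leq0$, and let $t\geq0$.
\begin{itemize}
\item \emph{Adding a boundary arc} from $i$ to $j\equiv i\pm1\pmod n$ increases $\Lambda_{ij}$ by $t$ and decreases $\Lambda_{ii}$ by $t$.
\item \emph{Adding a spike} at $i$ replaces each entry $\Lambda_{ab}$ by $\Lambda_{ab}+\tau\Lambda_{ai}\Lambda_{ib}$, where $\tau=t/(1-t\Lambda_{ii})$.
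\end{itemize}
\end{definition}

Both operations preserve the row sums, and both are the identity when $t=0$. Suppose that $\Lambda$ is the response matrix of a network and that $t>0$. Then the first operation corresponds to adding an arc $i\to j$ of weight $t$. The second corresponds to making $i$ interior and joining it to a new boundary vertex by two opposite arcs of weight $1/t$, as one sees by taking the Schur complement at the old vertex.

\begin{lemma}\label{lem:operations}
The operations of Definition~\ref{def:operations} preserve circular nonnegativity.
\end{lemma}

\begin{proof}
Fix a circular pair $(A;B)$ of size $r$. If $i$ and $j$ are adjacent on the circle, then $\Lambda_{ij}$ can occur in $\Lambda_{A,B}$ only in position $(1,1)$ or $(r,r)$. Its cofactor is then $1$ or a circular minor. So adding a boundary arc does not decrease $\det\Lambda_{A,B}$.

Now add a spike at $i$. This multiplies row $i$ by $1+\tau\Lambda_{ii}=1/(1-t\Lambda_{ii})>0$, and adds multiples of row $i$ to the other rows. So if $i$ belongs to $A$, the minor is multiplied by a positive number. The same argument with columns applies if $i$ belongs to $B$. Otherwise $\Lambda_{A,B}$ changes by a matrix of rank at most one, and its determinant increases by
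\begin{equation}\label{eq:increment}
\tau\sum_{s=1}^r\Lambda_{a_si}\,D_s,
\end{equation}
where $D_s$ is the determinant of $\Lambda_{A,B}$ with its $s$th row replaced by $(\Lambda_{ib_1},\dots,\Lambda_{ib_r})$.

We show that the sum in \eqref{eq:increment} is nonnegative, using only the nonnegativity of the circular minors. The sum is unchanged if we transpose $\Lambda$ and exchange the roles of $A$ and $B$. We may therefore assume that the clockwise order is
\[
a_1,\dots,a_\ell,\ i,\ a_{\ell+1},\dots,a_r,\ b_r,\dots,b_1
\]
for some $0\leq\ell\leq r$. Let $X$ be the submatrix of $\Lambda$ with rows $a_1,\dots,a_\ell,i,a_{\ell+1},\dots,a_r$ and columns $b_1,\dots,b_r,i$, in these orders. Every minor in the first $r$ columns of $X$ is a circular minor, and so is every minor in its first $\ell$ rows. Thus Lemma~\ref{lem:laplace} applies to $X$. In its notation, $D_s=(-1)^{\ell-s}\Delta_s$ for $s\leq\ell$. So the terms of \eqref{eq:increment} with $s\leq\ell$ have nonnegative sum. Reflecting the circle gives the same conclusion for the terms with $s>\ell$.
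\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
A \emph{round} consists of adding the boundary arcs $i\to i+1$ and $i\to i-1$ for every $i$, and then adding a spike at every $i$. Let $F(\mathbf{t},\Lambda)$ be the result of applying $n$ rounds to $\Lambda$, where $\mathbf{t}\geq0$ is the vector of all parameters. By Lemma~\ref{lem:operations}, every intermediate matrix is circularly nonnegative, so every denominator $1-t\Lambda_{ii}$ is at least $1$. Hence $F$ is a rational map which is continuous for $\mathbf{t}\geq0$ and circularly nonnegative $\Lambda$. Also $F(\mathbf{0},\Lambda)=\Lambda$.

Let $\mathbf{1}=(1,\dots,1)$. Then $F(\mathbf{1},0)$ is the response matrix of a network made of $n$ concentric cycles and $n$ rays, with all arcs present in both directions. Any circular pair is joined by disjoint paths in this network: go inward from $a_s$ to the $s$th cycle from the outside, follow that cycle counterclockwise, and go outward to $b_s$. By Theorem~\ref{thm:fomin}, the matrix $F(\mathbf{1},0)$ is circularly positive. By continuity, so is $F(\mathbf{1},\delta\Lambda)$ for small $\delta>0$.

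By Definition~\ref{def:operations}, we have $F(\mathbf{1},\delta\Lambda)=\delta F(\mathbf{t}',\Lambda)$, where $\mathbf{t}'$ assigns $1/\delta$ to each boundary arc and $\delta$ to each spike. So the product of all circular minors of $F(\mathbf{t},\Lambda)$ is a rational function of $\mathbf{t}$ which is not identically zero. It is therefore nonzero for some positive $\mathbf{t}$ arbitrarily close to $\mathbf{0}$. For such $\mathbf{t}$, the matrix $F(\mathbf{t},\Lambda)$ is circularly positive and close to $\Lambda$.
\end{proof}

\section{Limits of response matrices}\label{sec:limits}

In this section we study sequences of networks whose response matrices converge. The weights may fail to converge to a network in two ways: an arc leaving the boundary may become infinitely heavy, or the walk may become trapped in the interior. In both cases we can contract part of the graph.

\begin{proposition}\label{prop:closed}
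For fixed $n$ and $m$, the set of response matrices of networks with at most $m$ interior vertices is closed.
\end{proposition}

We need the forest formula for hitting probabilities, see \cite[Chapter 6, Section 3]{FW}. Consider the ways of choosing one arc out of each interior vertex without creating a directed cycle, and weight each such forest by the product of the weights of its arcs. Then $h_j(v)$ is the total weight of the forests in which $v$ leads to $j$, divided by the total weight of all forests. This does not require planarity. Its use for nearly closed classes of states, as in Case 2 below, follows \cite{FW}.

\begin{proof}
We use induction on $m$. Take a sequence of networks whose response matrices converge. Normalize the weights leaving each interior vertex to have sum $1$. After passing to a subsequence, we may assume that the networks have the same underlying directed graph, and that each weight converges in $[0,\infty]$. We suppress the index of the sequence from the notation. In the first two cases below, neither of which occurs when $m=0$, we replace each network by one with fewer interior vertices without changing the limit of the response matrices. The induction hypothesis then applies.

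\smallskip
\emph{Case 1: some weight $c(i,w)$ tends to infinity.} Then $i$ is a boundary vertex, by our normalization. The vertex $w$ is interior, because $c(i,j)\leq\Lambda_{ij}$ for boundary vertices $j\neq i$. For such $j$ we have $h_j(w)\leq\Lambda_{ij}/c(i,w)\to0$, and so $h_i(w)\to1$.

Let $R$ be the response matrix obtained by treating $w$ as an additional boundary vertex, and put $\sigma=\sum_{j\in[n]}R_{wj}>0$. By the Markov property,
\[
h_j(w)=R_{wj}/\sigma,\qquad \Lambda_{aj}=R_{aj}+R_{aw}\,h_j(w)\qquad(a,j\in[n],\ a\neq j).
\]
Multiply the weights of the arcs leaving $w$ by $R_{iw}/\sigma$, and then contract the arc $i\to w$ to the boundary vertex $i$. We obtain a network with one interior vertex fewer. For distinct $a,j\in[n]\setminus\{i\}$, its response matrix $\Lambda'$ satisfies $\Lambda'_{aj}=R_{aj}$. For $a\neq i$ and $j\neq i$, it satisfies
\[
\Lambda'_{ai}=R_{ai}+R_{aw},\qquad \Lambda'_{ij}=R_{ij}+R_{iw}R_{wj}/\sigma=\Lambda_{ij}.
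\]
So row $i$ is unchanged, and each off-diagonal entry in a row $a\neq i$ changes by at most $R_{aw}(1-h_i(w))$. This tends to zero, because $R_{aw}\leq\Lambda_{ai}/h_i(w)$ is bounded.

\smallskip
\emph{Case 2: all weights have finite limits, and some interior vertex has no path to the boundary along arcs of positive limiting weight.} Then the limiting walk has a closed communicating class $C$ of interior vertices. Since there are no loops, $|C|\geq2$.

For a network in our sequence and $v\in C$, let $\nu_v(x)$ be the probability that $x$ is the first vertex outside $C$ visited by the walk from $v$. The limiting walk on $C$ is irreducible. Hence there are numbers $\theta\to1$, with $\theta\leq 1$, such that for all $v,v'\in C$ the walk from $v$ visits $v'$ before leaving $C$ with probability at least $\theta$. It follows that
\begin{equation}\label{eq:exit}
\nu_v(x)\geq\theta\,\nu_{v'}(x)\qquad(v,v'\in C,\ x\notin C).
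\end{equation}

Fix $v_0\in C$. Let $G_1$ be obtained by replacing the arcs leaving each $v\in C$ with arcs $v\to x$ of weight $\nu_v(x)$. Define $G_2$ in the same way, but with the weights $\nu_{v_0}(x)$ for every $v\in C$. These two graphs need not be planar. The graph $G_1$ has the same hitting probabilities as the original network. By \eqref{eq:exit} and the forest formula, the hitting probabilities of $G_1$ and $G_2$ agree up to factors between $\theta^{2m}$ and $\theta^{-2m}$. By \eqref{eq:response}, the response matrices of the graphs $G_2$ have the same limit as the original ones.

In $G_2$, all vertices of $C$ have the same outgoing weights. So $G_2$ has the same response matrix as the graph obtained from the original network by contracting $C$ to a single vertex, and giving that vertex the outgoing weights $\nu_{v_0}(x)$. Since $C$ is strongly connected, $\nu_{v_0}(x)$ is positive exactly when the original network has an arc from $C$ to $x$. So the contracted graph is planar, and is a network with fewer interior vertices.

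\smallskip
\emph{Case 3: neither of the above holds.} Then the arcs of positive limiting weight form a network. The interior block of its matrix $L$ is invertible, so the Schur complement is continuous there. Its response matrix is the required limit.
\end{proof}

\section{The characterization of response matrices and hitting matrices}\label{sec:proofs}

In this section we prove the two main theorems and draw some consequences.

\subsection{Proofs of the main theorems}

We pass from response matrices to hitting matrices by splitting each boundary vertex into a sink and a source. Take $N=2n$ and $k=n-1$, and let the sinks be the odd numbers. We regard an $n\times n$ matrix as having row $i$ indexed by the source $2i$, and column $j$ indexed by the sink $2j-1$.

\begin{lemma}\label{lem:split}
If $\Lambda$ is circularly positive with zero row sums, then $M=I+\eta\Lambda$ is stochastic and circularly positive for all small $\eta>0$.
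\end{lemma}

\begin{proof}
The matrix is clearly stochastic for small $\eta$. Let $(A;B)$ be a circular pair of size $r$ in $[2n]$, with $A$ consisting of sources and $B$ of sinks. Call $i\in[n]$ \emph{repeated} if $2i$ belongs to $A$ and $2i-1$ belongs to $B$. These two points are adjacent, so the corresponding entry is in position $(1,1)$ or $(r,r)$ of $M_{A,B}$.

Divide each row of $M_{A,B}$ whose index is not repeated by $\eta$, and let $\eta\to0$. The rows with repeated indices tend to the corresponding rows of the identity matrix. So the determinant tends to the minor of $\Lambda$ on the indices which are not repeated. This is either $1$ or a circular minor, and so it is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:response}]
Theorem~\ref{thm:fomin} says that (1) implies (2).

We show that (2) implies (1), with at most $n^2-n$ interior vertices. By Propositions~\ref{prop:approx} and~\ref{prop:closed}, we may assume that $\Lambda$ is circularly positive. Let $M=I+\eta\Lambda$ be as in Lemma~\ref{lem:split}. By Proposition~\ref{prop:positive} and Corollary~\ref{cor:polygon}, it is a limit of hitting matrices $\tilde M$ of planar chains with $(n-1)(n+1)+1=n^2$ states. In such a chain, add an arc of weight $1/\eta$ from each sink $2i-1$ to the neighboring source $2i$, and make the sources interior. We obtain a network with $n^2$ vertices, whose boundary vertices are the $n$ sinks. The off-diagonal entries of its response matrix are $\tilde M_{ij}/\eta$, and these converge to $\Lambda_{ij}$. Another application of Proposition~\ref{prop:closed} gives (1).

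Next we show that (2) implies (3). Since $Gr^{\geq0}_{n-1,2n}$ is closed, we may again assume that $\Lambda$ is circularly positive. Then $V(I+\eta\Lambda)\in Gr^{>0}_{n-1,2n}$ for small $\eta$. With $\Lambda_0=\Lambda_n$, its columns $2i-1$ and $2i$ are
\[
(-1)^i(e_{i-1}+\eta\Lambda_{i-1}-e_i)\qquad\text{and}\qquad(-1)^i\eta\Lambda_i.
\]
Dividing the even columns by $\eta$ and letting $\eta\to0$, we obtain $\Omega(\Lambda)\in Gr^{\geq0}_{n-1,2n}$.

Finally, we show that (3) implies (2). Put $\mu_{2i-1}=(-1)^{i-1}$ and $\mu_{2i}=0$. Then $\mu_{2i-1}\omega_{2i-1}=e_i-e_{i-1}$, so $\sum_j\mu_j\omega_j=0$. By Proposition~\ref{prop:facts}(c), the columns $\tilde\omega_j$ of $\Omega(\Lambda)g(\delta)$ define a point of $Gr^{>0}_{n-1,2n}$. The kernel of this matrix contains $g(\delta)^{-1}\mu$. It lies in no coordinate hyperplane, since any $n$ columns satisfy a relation with all coefficients nonzero. So we can choose a vector $\tilde\mu$ in the kernel, with no zero entries, such that $\tilde\mu\to\mu$ as $\delta\to0$.

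Define points $p_j$ by $p_0=e_n$ and $p_j-p_{j-1}=\tilde\mu_j\tilde\omega_j$. As $\delta\to0$, both $p_{2i-1}$ and $p_{2i}$ tend to $e_i$. For small $\delta$, the numbers $\tilde\mu_{2i-1}$ and $\tilde\mu_{2i+1}$ have opposite signs; this includes $i=n$, since $\tilde\mu_{2n+1}=(-1)^n\tilde\mu_1$. So exactly one of $2i-1$ and $2i$ belongs to $S(\tilde\mu)$. Call it $b_i$, and call the other one $a_i$. By Lemma~\ref{lem:signs}, we have a positive polygon with sinks $b_1,\dots,b_n$. By Corollary~\ref{cor:polygon}, its barycentric matrix $M$ is circularly nonnegative.

We have $b_i=2i-1$ if $\tilde\mu_{2i}$ has sign $(-1)^i$, and $b_i=2i$ otherwise. In both cases
\[
p_{a_i}-p_{b_i}=|\tilde\mu_{2i}|\,(-1)^i\tilde\omega_{2i}.
\]
Hence, for $j\neq i$, the number $M_{a_ib_j}/|\tilde\mu_{2i}|$ is the $j$th coordinate of $(-1)^i\tilde\omega_{2i}$ in the basis $p_{b_1},\dots,p_{b_n}$ of $\R^n$. As $\delta\to0$, this coordinate tends to $\Lambda_{ij}$. So every circular minor of $\Lambda$ is a limit of positive multiples of circular minors of the matrices $M$, and is nonnegative.
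\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
Conditions (1) and (2) are equivalent by Lemma~\ref{lem:dictionary} and Theorem~\ref{thm:response}. Corollary~\ref{cor:polygon} shows that (3) implies (2). Now assume (2). By Proposition~\ref{prop:approx}, the matrix $\Lambda^M$ is a limit of circularly positive matrices. Restrict these to the rows of the sources and the columns of the sinks, and divide each row by its sum. This expresses $M$ as a limit of stochastic, circularly positive matrices, so (3) follows from Proposition~\ref{prop:positive}.

A point $V\in Gr^{\geq0}_{k,N}$ with $V\perp\eps$ equals $V(\p)$ for a nonnegative polygon $\p$, which is unique up to affine equivalence. By Corollary~\ref{cor:polygon}, we have $V=V(M)$ for a unique $M$, and this $M$ is stochastic and satisfies (2). So $M\mapsto V(M)$ is a continuous bijection between the two sets in the statement. Its domain is compact by (2), so it is a homeomorphism.
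\end{proof}

\subsection{Walk matrices, size, and recognition}

We first remove the assumption that the matrix is stochastic. Take a finite directed graph in a disk with positive weights, whose boundary vertices are sources (with no incoming arcs) or sinks (with no outgoing arcs). Its \emph{walk matrix} has as its $(a,b)$ entry the sum, over all walks from the source $a$ to the sink $b$, of the product of the weights along the walk. We assume that these sums converge.

\begin{corollary}\label{cor:walk}
For any arrangement of sources and sinks on the circle, a real matrix $X$ is the walk matrix of a planar directed graph with positive weights if and only if $X$ is circularly nonnegative.
\end{corollary}

\begin{proof}
Necessity is Fomin's theorem \cite{Fomin}. For sufficiency, take a network with response matrix $\Lambda^X$, and normalize the weights leaving each interior vertex to have sum $1$. Then delete the arcs which enter a source or leave a sink. By \eqref{eq:response}, the walk matrix is $X$.
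\end{proof}

The bound in Theorem~\ref{thm:response} has the right order of magnitude.

\begin{proposition}\label{prop:lower}
Some $n\times n$ response matrices are not realized by any network with fewer than $n(n-1)/6$ vertices.
\end{proposition}

\begin{proof}
A planar directed graph with $m$ vertices, and with no loops or parallel arcs, has at most $6m$ arcs. There are finitely many such graphs, and the response matrix is a rational function of the weights. So if $6m<n(n-1)$, their response matrices form a set of measure zero in the $n(n-1)$-dimensional space of matrices with zero row sums. But the circularly positive matrices form a nonempty open subset of this space, and all of them are response matrices.
\end{proof}

Finally, condition (3) of Theorem~\ref{thm:response} can be checked efficiently, even when some minors vanish.

\begin{corollary}\label{cor:test}
One can decide in polynomial time whether a rational $n\times n$ matrix is the response matrix of a directed circular planar network.
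\end{corollary}

\begin{proof}
First check the row sums. By Proposition~\ref{prop:facts}(c), the point $\Omega(\Lambda)$ is totally nonnegative if and only if $\Omega(\Lambda)g(\delta)\in Gr^{>0}_{n-1,2n}$ for all small $\delta>0$. By Proposition~\ref{prop:facts}(a), this is a condition on $n^2$ minors. Each of them is a polynomial in $\delta$ of degree $O(n^3)$, which can be computed in polynomial time by interpolation. The condition holds exactly when these polynomials are nonzero and their lowest nonzero coefficients have the same sign.
\end{proof}

\section{Appendix. Totally positive matrices}\label{sec:app}

A matrix is \emph{totally positive} (respectively, \emph{totally nonnegative}) if its minors of all sizes are positive (respectively, nonnegative). We collect here the known results used above.

\begin{proposition}\label{prop:facts}
Let $V$ be a real $k\times N$ matrix.
\begin{enumerate}
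\item[(a)] Consider the $k(N-k)+1$ subsets of $[N]$ of the form $[1,i]\cup[l,l+k-i-1]$, with $0\leq i<k$ and $l>i$. If the maximal minors of $V$ in these sets of columns are nonzero and have the same sign, then $V\in Gr^{>0}_{k,N}$.
\item[(b)] If $V\in Gr^{\geq0}_{k,N}$ and every $k$ cyclically consecutive columns of $V$ are linearly independent, then $V\in Gr^{>0}_{k,N}$.
\item[(c)] For $0<\delta<1$, the $N\times N$ matrix $g(\delta)=\bigl(\delta^{(i-j)^2}\bigr)$ is totally positive. It tends to the identity as $\delta\to0$. If $V\in Gr^{\geq0}_{k,N}$, then $Vg(\delta)\in Gr^{>0}_{k,N}$.
\item[(d)] Every square totally positive matrix is obtained from an upper triangular totally nonnegative matrix by repeatedly adding a nonnegative multiple of a row to the next row.
\end{enumerate}
\end{proposition}

Part (a) is the criterion by initial minors of Gasca and Pe\~na \cite{GP} (see also \cite{FZ}), written in Pl\"ucker coordinates. Part (b) holds because a positroid is determined by its Grassmann necklace \cite{Postnikov,Oh}. Part (c) follows from the total positivity of the Gaussian kernel \cite{GK} and the Cauchy--Binet formula. Part (d) is the Loewner--Whitney factorization \cite{FZ}.

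When $X$ is totally nonnegative, the following lemma is an inequality of Gantmacher and Krein \cite{GK} for partial Laplace expansions. We need it under a weaker hypothesis, so we give a proof.

\begin{lemma}\label{lem:laplace}
Let $X=(x_{ij})$ be an $(r+1)\times(r+1)$ matrix, and let $0\leq\ell\leq r$. Suppose that every minor contained in the first $r$ columns of $X$, or in its first $\ell$ rows, is nonnegative. Let $\Delta_s$ be the minor obtained by deleting row $s$ and the last column. Then
\[
\Sigma(X):=\sum_{s=1}^{\ell}(-1)^{\ell-s}\,x_{s,r+1}\,\Delta_s\ \geq\ 0.
\]
\end{lemma}

\begin{proof}
We may assume that $\ell\geq1$. First let $X$ be totally positive, and build it as in Proposition~\ref{prop:facts}(d). All intermediate matrices are totally nonnegative. For an upper triangular matrix we have $\Delta_1=\dots=\Delta_r=0$, so $\Sigma=0$.

Up to a fixed sign, $\Sigma$ is the determinant of the matrix obtained by setting the entries $x_{s,r+1}$ with $s>\ell$ equal to zero. So $\Sigma$ is unchanged when we add $t$ times row $i$ to row $i+1$, provided that $i\neq\ell$. If $i=\ell$, then the only quantity in the sum which changes is $\Delta_\ell$, and it increases by $t\Delta_{\ell+1}$. In that case $\Sigma$ increases by $t\,x_{\ell,r+1}\Delta_{\ell+1}\geq0$. This proves the lemma for totally positive $X$.

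In general, call a minor \emph{admissible} if it is contained in the first $r$ columns or in the first $\ell$ rows. Suppose that all admissible minors are positive. The entries $x_{\ell+1,r+1},\dots,x_{r+1,r+1}$ do not affect $\Sigma$, so we may choose them anew, one at a time and in this order. Each of them is the bottom right entry of every minor which it completes, and its cofactor there is positive. By choosing each one large enough we make $X$ totally positive, and so $\Sigma(X)\geq0$.

It remains to approximate $X$ by matrices whose admissible minors are positive. Let $T$ be the lower unitriangular matrix with entries $T_{ij}=\delta^{i-j}\binom{i-1}{j-1}$ for $i\geq j$, where $\delta>0$. This rescaled Pascal matrix is totally nonnegative, and its $s\times s$ minors in the first $s$ columns are positive. Let $E_{11}$ be the matrix unit, and consider the operation
\[
X\longmapsto T\,(X+\delta E_{11})\,T^{\mathsf T}.
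\]
Adding $\delta E_{11}$ does not decrease any admissible minor. Multiplying by $T$ and $T^{\mathsf T}$ does not do so either: by the Cauchy--Binet formula and triangularity, it adds to each admissible minor a nonnegative combination of admissible minors.

Suppose that $s\leq r$ and that all admissible minors of size less than $s$ are positive. Then adding $\delta E_{11}$ makes the leading principal minor of size $s$ positive. The multiplication then makes every admissible minor of size $s$ positive. So after $r$ applications of the operation, all admissible minors are positive. The result tends to $X$ as $\delta\to0$.
\end{proof}

\begin{thebibliography}{BGKT23}

\bibitem[ABC+16]{ABCGPT}
N.~Arkani-Hamed, J.~Bourjaily, F.~Cachazo, A.~Goncharov, A.~Postnikov, and J.~Trnka.
\emph{Grassmannian Geometry of Scattering Amplitudes}.
Cambridge University Press, 2016.

\bibitem[BGKT23]{BGKT}
B.~Bychkov, V.~Gorbounov, A.~Kazakov, and D.~Talalaev.
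Electrical networks, Lagrangian Grassmannians, and symplectic groups.
\emph{Mosc. Math. J.}, 23, 2023.

\bibitem[BLR26]{BLR}
M.~Basok, B.~Laslier, and M.~Russkikh.
T-embeddings as stationary measures on T-graphs.
arXiv:2610.24180, 2026.

\bibitem[Bre95]{Brenti}
F.~Brenti.
Combinatorics and total positivity.
\emph{J. Combin. Theory Ser. A}, 71:175--218, 1995.

\bibitem[CdV94]{CdV}
Y.~Colin de Verdi\`ere.
R\'eseaux \'electriques planaires I.
\emph{Comment. Math. Helv.}, 69:351--374, 1994.

\bibitem[CGV96]{CGV}
Y.~Colin de Verdi\`ere, I.~Gitler, and D.~Vertigan.
R\'eseaux \'electriques planaires II.
\emph{Comment. Math. Helv.}, 71:144--167, 1996.

\bibitem[CIM98]{CIM}
E.~B. Curtis, D.~Ingerman, and J.~A. Morrow.
Circular planar graphs and resistor networks.
\emph{Linear Algebra Appl.}, 283:115--150, 1998.

\bibitem[CT25]{ChenTan}
Y.~Chen and Z.~Tan.
Paths and intersections: characterization of quasi-metrics in directed Okamura--Seymour instances.
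In \emph{Proceedings of the ACM--SIAM Symposium on Discrete Algorithms}, 2025.

\bibitem[Fom01]{Fomin}
S.~Fomin.
Loop-erased walks and total positivity.
\emph{Trans. Amer. Math. Soc.}, 353:3563--3583, 2001.

\bibitem[FW12]{FW}
M.~I. Freidlin and A.~D. Wentzell.
\emph{Random Perturbations of Dynamical Systems}.
Springer, third edition, 2012.

\bibitem[FZ00]{FZ}
S.~Fomin and A.~Zelevinsky.
Total positivity: tests and parametrizations.
\emph{Math. Intelligencer}, 22(1):23--33, 2000.

\bibitem[GK02]{GK}
F.~R. Gantmacher and M.~G. Krein.
\emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}.
AMS Chelsea, revised edition, 2002.

\bibitem[GP92]{GP}
M.~Gasca and J.~M. Pe\~na.
Total positivity and Neville elimination.
\emph{Linear Algebra Appl.}, 165:25--44, 1992.

\bibitem[KPW00]{KPW}
R.~Kenyon, J.~Propp, and D.~Wilson.
Trees and matchings.
\emph{Electron. J. Combin.}, 7:R25, 2000.

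\bibitem[KS04]{KS}
R.~Kenyon and S.~Sheffield.
Dimers, tilings and trees.
\emph{J. Combin. Theory Ser. B}, 92:295--317, 2004.

\bibitem[KW17]{KW}
R.~Kenyon and D.~Wilson.
The space of circular planar electrical networks.
\emph{SIAM J. Discrete Math.}, 31:1--28, 2017.

\bibitem[Lam18]{Lam}
T.~Lam.
Electroid varieties and a compactification of the space of electrical networks.
\emph{Adv. Math.}, 338:549--600, 2018.

\bibitem[LPW20]{LPW}
T.~{\L}ukowski, M.~Parisi, and L.~K. Williams.
The positive tropical Grassmannian, the hypersimplex, and the $m=2$ amplituhedron.
arXiv:2002.06164, 2020.

\bibitem[LTY26]{LTY}
H.~Le, H.~Tierno, and S.~Yang.
Planar embedding of Okamura--Seymour quasimetrics in polynomial time with an application to distributed SSSP.
arXiv:2606.31192, 2026.

\bibitem[Oh11]{Oh}
S.~Oh.
Positroids and Schubert matroids.
\emph{J. Combin. Theory Ser. A}, 118:2426--2435, 2011.

\bibitem[Pos06]{Postnikov}
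A.~Postnikov.
Total positivity, Grassmannians, and networks.
arXiv:math/0609764, 2006.

\end{thebibliography}

\end{document}
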